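\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\E{\mathbb{E}}
\newcommand\mom{\mathbf{m}}
\newcommand\tG{\widetilde{G}}
\DeclareMathOperator\End{End}
\DeclareMathOperator\SO{SO}
\DeclareMathOperator\SU{SU}
\DeclareMathOperator\vol{vol}

\title{Orbit recovery for representations of bounded multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

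\begin{document}
\begin{abstract}
We study orbit recovery from moments of order at most three for an arbitrary compact group. To a finite set of irreducible representations we attach a number $\kappa$ which measures how far the set is from being closed under tensor products. We prove that if each representation in the set occurs $O(\kappa)$ times, with an extra polylogarithmic factor for those of very large dimension, then these moments determine a generic orbit, up to an ambiguity that no multiplicity can remove. The dependence on $\kappa$ is optimal. The proof needs no low frequencies from which to march. For symmetric groups and finite simple groups, with finitely many exceptions, we deduce that four copies of each irreducible representation suffice. For $\SO(3)$ we show that eight shells and any $C\sqrt L\log^3L$ frequencies in $[L/2,L]$ suffice, which is sharp up to the logarithmic factor.
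\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a compact group. In this paper we give a criterion, valid for every $G$, under which the first three moments determine the orbit of a generic vector in a representation whose irreducible constituents occur only a bounded number of times.

The question comes from multi-reference alignment (MRA) and cryo-EM. In MRA one observes many samples
\[ y=g\cdot v+\epsilon, \]
where $v$ is an unknown signal, $g$ is uniformly distributed on $G$, and $\epsilon$ is Gaussian noise of variance $\sigma^2$. For large $\sigma$ the number of samples needed to estimate the orbit of $v$ grows like $\sigma^{2d}$, where $d$ is the least number of moments that determine the orbit \cite{BBK}. The second moment only records Gram matrices \cite{BE}, so $d=3$ is usually the best one can hope for. Invariants of low degree also serve as features in equivariant machine learning, where their cost grows exponentially with the degree. In both subjects one wants to know the representations for which three moments are enough.

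Three moments are enough when every irreducible representation $W$ occurs $\dim W$ times, as it does in the regular representation \cite{BBK,EK,Kak,Smach}. Edidin and Satriano \cite{ES} proved a band-limited version of this for $\SU(n)$ and $\SO(2n+1)$, with multiplicities that grow with the band. They asked whether constant multiplicities suffice, and pointed to the lack of examples smaller than the regular representation when $G$ is finite. For band-limited functions on $\R^3$ three shells are now known to suffice \cite{BEKK}, and there is a related result with tomographic projections \cite{Bal}. These results use \emph{frequency marching}. One first recovers a constituent of small dimension from its Gram matrix, and then solves for the others one at a time.

Frequency marching needs a place to start. There is none if the signal has no low frequencies, or if $G$ is a finite simple group all of whose nontrivial representations are large. For finite groups, Edidin and Katz \cite{EK} study small representations of dihedral and symmetric groups, and Blum-Smith and Derksen \cite{BD} prove a general degree bound. The latter gives degree three only when every nontrivial irreducible representation has its regular multiplicity. We know of no earlier result that reduces the multiplicities for a general finite group.

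Our criterion is as follows. Let $\Lambda$ be the \emph{spectrum} of a representation, that is, the set of its irreducible constituents. Let $A=\bigoplus_{W\in\Lambda}W^{\dim W}$ be the space of functions on $G$ with frequencies in $\Lambda$, and let $P=\dim A$. Let $M$ be the largest number such that every $W\in\Lambda$ occurs in $A\otimes A$ at least $M$ times as often as it occurs in $A$. We put $\kappa=P/M$. Then $\kappa\ge1$, with equality when $\Lambda$ is closed under tensor products.

\begin{theorem}[Informal]\label{thm.informal}
There is an absolute constant $C$ with the following properties.

(i) Let $G$ be any compact group. If each $W\in\Lambda$ occurs at least
\[ C\Bigl(\kappa+\frac{\dim W}{\sqrt M}\log^3(2P)\Bigr) \]
times, then the first three moments determine a generic vector up to the group $\tG$ of linear symmetries of the invariant forms of order at most three.

(ii) For a finite group $G$, three moments determine the generic $G$-orbit if every irreducible representation occurs $C\log^3(2|G|)$ times. Four copies suffice for all but finitely many symmetric groups and finite simple groups.

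(iii) For $G=\SO(3)$, eight shells suffice for any set of frequencies at most $L$ which has $C\sqrt L\log^3L$ elements in $[L/2,L]$. With a bounded number of shells, on the order of $\sqrt L$ frequencies are necessary.
\end{theorem}

\begin{remark}
The precise statements are Theorems~\ref{thm.main}, \ref{thm.finite} and~\ref{thm.so3}. Generic means outside a proper real algebraic subset. The group $\tG$ contains the image of $G$, and its orbits cannot be resolved by three moments whatever the multiplicities are. Since $\dim W\le\sqrt P$, the second term in (i) is at most $\sqrt\kappa\log^3(2P)$. The first term cannot be improved, even for irreducible representations (Example~\ref{ex.hyperplane}). By \cite{BBK}, whenever the generic $G$-orbit is determined the sample complexity of MRA is $O(\sigma^6)$.
\end{remark}

The proof has an analytic half and an algebraic half. In Section~\ref{sec.jacobian} we study the Jacobian of the third moment at a Gaussian point. After normalization, its Gram matrix is the sum of the identity, a matrix of small operator norm, and a matrix whose squared Hilbert--Schmidt norm is $O(\kappa)$. The generic fiber therefore has dimension $O(\kappa)$, however large the representation is. In Section~\ref{sec.recovery} we show that each point of this fiber acts \emph{linearly} on any further summands, and that each further generic block of summands cuts down the dimension of the set of false solutions.

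The estimates rest on the noncommutative Khintchine inequality, used as in \cite{BLNH,HP,Rud}. Bounding a corank by a Hilbert--Schmidt norm is familiar from the study of design matrices \cite{DSW}. The idea that redundancy turns local uniqueness into global uniqueness comes from rigidity theory \cite{CMNT,Tan}.

Finite groups are treated in Section~\ref{sec.finite}. Section~\ref{sec.examples} contains the counterexamples and the applications to connected groups and to $\SO(3)$.

\section{Moments of representations of compact groups}
Haar measure on $G$ has total mass one, and $C$ denotes an absolute constant which may change from line to line. Let $V_\R$ be a finite-dimensional orthogonal representation of $G$ and let $V$ be its complexification. A unitary representation is treated through its underlying real representation. The $d$-th moment is
\[ m_d(v)=\int_G(g\cdot v)^{\otimes d}\,dg=\Pi(v^{\otimes d}), \]
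where $\Pi$ always denotes the orthogonal projection onto the invariant vectors. We regard $\mom=(m_1,m_2,m_3)$ as a polynomial map on $V$.

\subsection{Moments and the spectrum}
Write the spectrum of $V$ as $\Lambda=\{W_i\}$. It is closed under duality. Let $n_i=\dim W_i$ and let $\chi_i$ be the character of $W_i$. Fix an orthogonal decomposition of $V$ into irreducible summands, each identified isometrically with some $W_i$, which we call its \emph{type}. The component of $v$ in the summand $x$ is written $v_x$. Knowing $\mom(v)$ is the same as knowing the values of all invariant multilinear forms of order at most three on the components of $v$.

\begin{defn}
Put $P=\sum_in_i^2$. For any irreducible representation $W$ put
\[ M(W)=\frac1{\dim W}\sum_{W_j,W_k\in\Lambda}n_jn_k\dim(W\otimes W_j\otimes W_k)^G. \]
If $M=\min_iM(W_i)$ is positive, put $\kappa=P/M$.
\end{defn}
These are the numbers of the introduction. We will use the inequality
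\begin{equation}\label{eq.dim}
\sum_kn_k\dim(W\otimes W_j\otimes W_k)^G\le n_j\dim W,
\end{equation}
which shows that $M(W)\le P$. If $M(W)>0$ then $\dim W\le n_jn_k$ for some pair that contributes to the sum. Hence $\dim W\le P$ and $M(W)\ge1$.

\subsection{The unavoidable ambiguity}
Let $\tG_\C$ be the set of tuples $T=(T_i)\in\prod_i\End(W_i)$ which preserve every $G$-invariant multilinear form of order at most three with arguments in the $W_i$. Such a tuple acts on $V$, and $\mom(Tv)=\mom(v)$.

Since $T$ preserves the pairing of $W_i$ with its dual, it is invertible, and it fixes the invariant tensors of order at most three as well as the invariant forms. It follows that $\tG_\C$ is an algebraic group which is closed under taking adjoints. It is therefore the complexification of its unitary subgroup $\tG$. The group $\tG$ preserves both the Hermitian product on $V$ and the complexified inner product of $V_\R$, so it preserves $V_\R$.

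The next lemma lets us work over $\C$ and ignore a closed subset.

\begin{lemma}\label{lem.dense}
Let $H$ be $\tG$ or the image of $G$, and let $H_\C$ be its complexification. Suppose that there is a dense Zariski open set $\Omega\subset V$ such that, for generic $v\in V$, every $w\in\Omega$ with $\mom(w)=\mom(v)$ lies in $H_\C v$. Then for generic $v\in V_\R$, every $w\in V_\R$ with $\mom(w)=\mom(v)$ lies in $Hv$.
\end{lemma}
\begin{proof}
Every component of a fiber of $\mom$ has dimension at least $\dim V-\dim\mom(V)$, while a generic fiber meets $V\setminus\Omega$ in a set of smaller dimension. Thus $\Omega$ is dense in the generic fiber, and every $H$-invariant polynomial is constant on that fiber. The real points are Zariski dense in $V$, and the invariants of a compact group separate its real orbits.
\end{proof}

\subsection{Detecting pairs}
Let $V_0$ be a complex representation. We say that $(b,c)\in V_0^2$ \emph{detects} $W$ if the linear map $u\mapsto\Pi(u\otimes b\otimes c)$ is injective on $W$.

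\begin{lemma}\label{lem.detect}
(i) Suppose that some pair in $V_0^2$ detects every $W_i$. Then there are a dense open set $\Omega_0\subset V_0^2$ and regular maps $T_i\colon V_0^2\times\Omega_0\to\End(W_i)$ such that, for $u,u'\in W_i$ and $(b',c')\in\Omega_0$,
\[ \Pi(u'\otimes b'\otimes c')=\Pi(u\otimes b\otimes c)\quad\Longrightarrow\quad u'=T_i(b,c;b',c')\,u. \]

(ii) Suppose that $V\supset V_0^2$, that $\mom(w)=\mom(v)$, and that $v$ and $w$ have the same component $(b,c)$ in $V_0^2$. If $(b,c)$ detects every constituent of $V$, then $w=v$.
\end{lemma}
\begin{proof}
For (i), choose for each $i$ a maximal minor of the map $u'\mapsto\Pi(u'\otimes b'\otimes c')$ which is not identically zero, and apply Cramer's rule where these minors do not vanish. For (ii), equality of the third moments gives $\Pi((w_x-v_x)\otimes b\otimes c)=0$ for every summand $x$.
\end{proof}

\section{The Jacobian of the third moment}\label{sec.jacobian}
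The goal of this section is to bound the dimension of the generic fiber of
\[ \mu\colon V_0^3\to V_0^{\otimes3},\qquad\mu(a,b,c)=\Pi(a\otimes b\otimes c). \]
This map is one of the components of the third moment of $V_0^3$.

\begin{theorem}\label{thm.jacobian}
There is an absolute constant $C_0$ with the following property. Let $\Lambda$ be a finite set of irreducible representations which is closed under duality, let $M\ge1$ be a real number, and put
\begin{equation}\label{eq.V0}
r_i=\Bigl\lceil C_0\,\frac{n_i\log^3(2P)}{\sqrt M}\Bigr\rceil,\qquad V_0=\bigoplus_iW_i^{r_i}.
\end{equation}

(i) If $W$ is any irreducible representation with $M(W)\ge M$, then a generic pair in $V_0^2$ detects $W$.

(ii) If $M(W_i)\ge M$ for all $i$, then at a generic point the kernel of $d\mu$ has dimension at most $96P/M$.

(iii) If $G$ is finite, $\Lambda$ consists of all its irreducible representations and $M=|G|$, then at a generic point $(a,b,c)$ the kernel of $d\mu$ is $\{(\alpha a,\beta b,\gamma c):\alpha+\beta+\gamma=0\}$.
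\end{theorem}

By semicontinuity of rank it suffices to find one point with each property. We choose the point at random.

\subsection{The random point}
Put
\[ \varepsilon=\frac1{C_0\log^3(2P)}\le1,\qquad t=\varepsilon\sqrt M,\qquad t_i=\frac{n_i}{r_i}\le t. \]
Let $a,b,c\in V_0$ be independent centered complex Gaussian vectors. Their components are independent, and a component of type $i$ has covariance $t_iI$. We write $\E_c$ for the expectation over $c$ alone.

Let $Z$ be any unitary representation and let $z,z'\in Z$. For a summand $x$ of $V_0$ of type $i$ we have
\begin{equation}\label{eq.one}
\E\,\langle\Pi(z\otimes c_x),\Pi(z'\otimes c_x)\rangle=t_i\int_G\chi_i(g)\langle gz,z'\rangle\,dg=\frac1{r_i}\langle\Pi_{W_i^*}z,z'\rangle,
\end{equation}
where $\Pi_{W_i^*}$ is the projection onto the isotypic component of $W_i^*$. Different summands contribute to mutually orthogonal subspaces of $Z\otimes V_0$. Summing over $x$ gives
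\begin{equation}\label{eq.all}
\E\,\langle\Pi(z\otimes c),\Pi(z'\otimes c)\rangle=\int_G\Delta(g)\langle gz,z'\rangle\,dg=\langle\Pi_\Lambda z,z'\rangle,
\end{equation}
where $\Delta=\sum_in_i\chi_i$ and $\Pi_\Lambda$ projects onto the isotypic components with types in $\Lambda$. In the same way, for $u$ in an isotypic representation of type $W$,
\begin{equation}\label{eq.mean}
\E\,\|\Pi(u\otimes b\otimes c)\|^2=\int_G\Delta(g)^2\langle gu,u\rangle\,dg=M(W)\|u\|^2.
\end{equation}

Let $Y=W$ in part (i), and let $Y=V_0$ in parts (ii) and (iii). Let $S$ be the operator on $Y$ which multiplies the isotypic component of each $W$ by $M(W)^{-1/2}$. Thus $\|S\|^2\le1/M$.

We have $\dim W\le P$ and $\dim V_0\le P+C_0P\log^3(2P)$. So the logarithms of the sizes of all matrices below are at most $Ch$, where $h=\log(2P)\log C_0$. The quantity
\[ \theta=h^3\varepsilon=(\log C_0)^3/C_0 \]
can be made as small as we wish by the choice of $C_0$.

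\subsection{The contribution of one summand}
For each summand $x$ of $V_0$ define a random operator on $Y$ by
\[ A_xu=\Pi(Su\otimes b\otimes c_x). \]

\begin{lemma}\label{lem.max}
$\E\max_x\|A_x\|^2\le Ch^2\varepsilon$.
\end{lemma}
\begin{proof}
The matrix $\bigoplus_xA_x$ has norm $\max_x\|A_x\|$, and it is bilinear in the standard Gaussian vectors that underlie $b$ and $c$. We apply Lemma~\ref{lem.chaos}. The four operators in that lemma are block diagonal as well, so it is enough to check the four bounds for a single $x$, say of type $i$.

Suppose first that at least one of the two slots is not filled by its Gaussian vector. Each such slot multiplies the squared norm by at most $t$. By \eqref{eq.one} and \eqref{eq.all}, filling a slot with $b$ or $c_x$ and applying $\Pi$ does not increase the mean squared norm. Taking $S$ into account, we get the bound $\max(t,t^2)/M\le\varepsilon$.

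Now fill both slots. The operator $\E A_x^*A_x$ acts on the isotypic component of $W$ in $Y$ as the scalar
\[ \frac{t_i}{M(W)\dim W}\sum_kn_k\dim(W\otimes W_i\otimes W_k)^G. \]
This is at most $t_i/n_i$ by the definition of $M(W)$, and at most $t_in_i/M$ by \eqref{eq.dim}. It is therefore at most the geometric mean of these two numbers, which is $t_i/\sqrt M\le\varepsilon$.
\end{proof}

\subsection{The diagonal blocks}
Let $D$ be the Gram matrix of the operator $u\mapsto\Pi(Su\otimes b\otimes c)$ on $Y$. Then $D=\sum_xA_x^*A_x$, and $\E D=I$ by \eqref{eq.mean}.

\begin{lemma}\label{lem.diag}
If $C_0$ is large then $\E\|D\|\le2$ and $\E\|D-I\|\le C\sqrt\theta$.
\end{lemma}
\begin{proof}
Given $b$, the matrices $A_x^*A_x$ are independent. Lemma~\ref{lem.rudelson}, the Cauchy--Schwarz inequality and Lemma~\ref{lem.max} give
\[ \E\|D-\E_cD\|\le C\sqrt{\theta\,\E\|D\|}. \]
Since $D$ is symmetric in $b$ and $c$, the same bound holds for $\E\|D-\E_bD\|$. By Jensen's inequality,
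\[ \E\|\E_cD-I\|=\E\|\E_c(D-\E_bD)\|\le\E\|D-\E_bD\|. \]
Hence $\E\|D-I\|\le C\sqrt{\theta\,\E\|D\|}$. As $\E\|D\|\le1+\E\|D-I\|$ and $\theta$ is small, both claims follow.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.jacobian}}
By Lemma~\ref{lem.diag}, $D$ is invertible with positive probability. This proves (i).

Now let $Y=V_0$ and let $\Gamma=(\Gamma_{pq})_{1\le p,q\le3}$ be the Gram matrix of the normalized Jacobian
\[ (u_1,u_2,u_3)\mapsto\mu(Su_1,b,c)+\mu(a,Su_2,c)+\mu(a,b,Su_3). \]
The kernels of $\Gamma$ and $d\mu$ have the same dimension. Each diagonal block $\Gamma_{pp}$ is distributed like $D$.

The upper left $2\times2$ block of $\Gamma$ is $\sum_xK_x^*K_x$, where
\[ K_x(u_1,u_2)=\Pi(Su_1\otimes b\otimes c_x)+\Pi(a\otimes Su_2\otimes c_x). \]
Given $a$ and $b$, these terms are independent. Lemma~\ref{lem.max} gives $\E\max_x\|K_x\|^2\le Ch^2\varepsilon$. Also $\|\sum_xK_x^*K_x\|\le\|\Gamma_{11}\|+\|\Gamma_{22}\|$, which has expectation at most $4$. So Lemma~\ref{lem.rudelson} yields
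\[ \E\|\Gamma_{12}-H_{12}\|\le C\sqrt\theta,\qquad\text{where }H_{12}=\E_c\Gamma_{12}. \]
By \eqref{eq.all},
\begin{equation}\label{eq.H}
\langle H_{12}u_2,u_1\rangle=\langle\Pi_\Lambda(a\otimes Su_2),Su_1\otimes b\rangle.
\end{equation}
The projection $\Pi_\Lambda$ preserves the tensor product of any two summands. On $W_i\otimes W_j$ it has rank $\sum_kn_k\dim(W_i\otimes W_j\otimes W_k)^G$. We sum the squared modulus of \eqref{eq.H} over orthonormal bases, take expectations, and use $r_it_i=n_i$. This gives
\begin{align*}
\E\|H_{12}\|_{HS}^2&=\sum_{i,j}\frac{n_in_j}{M(W_i)M(W_j)}\sum_kn_k\dim(W_i\otimes W_j\otimes W_k)^G\\
&\le\frac1M\sum_i\frac{n_i}{M(W_i)}\cdot n_iM(W_i)=\frac PM.
\end{align*}

Define $H_{pq}$ for the other pairs $p\ne q$ in the same way, by averaging over the remaining vector, and put $H_{pp}=0$. For large $C_0$ we have $\E\|\Gamma-I-H\|\le1/8$ and $\E\|H\|_{HS}^2\le6P/M$. By Markov's inequality, with probability at least $1/2$,
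\begin{equation}\label{eq.event}
\|\Gamma-I-H\|\le\tfrac12\qquad\text{and}\qquad\|H\|_{HS}^2\le24P/M.
\end{equation}
On this event $\|Hu\|\ge\|u\|/2$ for every $u\in\ker\Gamma$. Thus $\dim\ker\Gamma\le4\|H\|_{HS}^2\le96P/M$, which proves (ii).

In case (iii), $\Pi_\Lambda$ is the identity and $S=|G|^{-1/2}$. Formula \eqref{eq.H} becomes
\[ \langle H_{12}u_2,u_1\rangle=\langle a,u_1\rangle\langle u_2,b\rangle/|G|, \]
and similarly for the other blocks. If $u_1\perp a$ and $u_2\perp b$ then $\langle Hu,u\rangle=0$, so $\langle\Gamma u,u\rangle\ge\|u\|^2/2$ by \eqref{eq.event}. The kernel therefore has dimension at most two. It contains the stated two-dimensional space because $\mu$ is trilinear. \qed

\section{Recovering the orbit}\label{sec.recovery}
We now add further summands to $V_0^3$. The following proposition is purely algebraic.

\begin{proposition}\label{prop.cut}
Let $V_0$ be a representation with spectrum $\Lambda$. Suppose that a generic pair in $V_0^2$ detects every $W_i$, and that the generic kernel of $d\mu$ has dimension at most $\delta$. Let $U=\bigoplus_iW_i$, let $s\ge1$, and let
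\[ V=V_0^3\oplus U^{3s}\oplus V', \]
where the constituents of $V'$ lie in $\Lambda$. Then there is a dense open set $\Omega\subset V$ with the following property. For generic $v$ and every $w\in\Omega$ with $\mom(w)=\mom(v)$, there are a tuple $T\in\prod_i\End(W_i)$ and a set $E\subset\Lambda$ with $|E|\le3\lfloor\delta/s\rfloor$ such that

(a) $w_x=T_iv_x$ for every summand $x$ of type $i$ outside $V_0^3$;

(b) $T$ preserves every invariant form of order at most three whose arguments have types outside $E$.
\end{proposition}
\begin{proof}
Write $v^0=(a,b,c)$ and $w^0=(a',b',c')$ for the components in $V_0^3$. Let $\Omega$ be the set where $(b',c')$ lies in the set $\Omega_0$ of Lemma~\ref{lem.detect}. Fix a generic $v^0$. The variety
\[ \mathcal F=\{w^0:\ \mu(w^0)=\mu(v^0),\ (b',c')\in\Omega_0\} \]
has dimension at most $\delta$. Lemma~\ref{lem.detect}(i) gives a regular map $w^0\mapsto T(w^0)$ on $\mathcal F$ for which (a) holds. The essential point is that $\mathcal F$ and this map do not depend on the remaining components of $v$.

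Say that $w^0$ \emph{violates} an invariant form of order at most three if $T(w^0)$ does not preserve it. Let $q=\lfloor\delta/s\rfloor+1$. Let $\mathcal F_q\subset\mathcal F$ be the open set of points which violate $q$ forms whose sets of types are pairwise disjoint.

Write the component of $v$ in $U^{3s}$ as $s$ triples $(y,y',y'')\in U^3$. Let $\tau$ be an invariant form on $W_i\times W_j\times W_k$. If $\mom(w)=\mom(v)$, then by (a) each of the $s$ triples satisfies
\[ \tau(T_iy_i,T_jy'_j,T_ky''_k)=\tau(y_i,y'_j,y''_k), \]
and similarly for forms of order one and two. If $\tau$ is violated, this is a nontrivial equation in the triple. For a fixed $w^0\in\mathcal F_q$ we obtain $qs$ nontrivial equations in disjoint sets of variables, so their solutions have codimension at least $qs>\delta$ in $U^{3s}$.

The variety of pairs in $\mathcal F_q\times U^{3s}$ satisfying all the equations therefore has dimension less than $\dim U^{3s}$. Its projection to $U^{3s}$ is not dense. This holds for every generic $v^0$. Hence the constructible set of those $v$ which have the same moments as some $w\in\Omega$ with $w^0\in\mathcal F_q$ is not dense in $V$.

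For $v$ outside this set, choose a maximal family of violated forms with pairwise disjoint sets of types. It has at most $q-1$ members. Let $E$ be the set of types that occur in it. By maximality, every violated form has a type in $E$.
\end{proof}

\begin{theorem}\label{thm.main}
There is an absolute constant $C$ with the following property. Let $V_\R$ be an orthogonal representation of a compact group $G$, and suppose that its spectrum $\Lambda$ has $M>0$. If each $W_i\in\Lambda$ occurs in $V$ at least
\[ C\Bigl(\kappa+\frac{n_i}{\sqrt M}\log^3(2P)\Bigr) \]
times, then for generic $v\in V_\R$ the vectors $w\in V_\R$ with $\mom(w)=\mom(v)$ form the orbit $\tG v$.
\end{theorem}
\begin{proof}
Let $V_0$ be as in \eqref{eq.V0}. By Theorem~\ref{thm.jacobian}, the hypotheses of Proposition~\ref{prop.cut} hold with $\delta=96\kappa$. Take $s=\lfloor\delta\rfloor+1$. If $C$ is large then $W_i$ occurs at least $5r_i+3s$ times, so we can write $V=V_0^3\oplus U^{3s}\oplus V'$ with $V'\supset V_0^2$.

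Let $v$ be generic and let $w\in\Omega$ have the same moments. The set $E$ of Proposition~\ref{prop.cut} is empty, so $T\in\tG_\C$. The vector $T^{-1}w$ has the same moments as $v$, and it agrees with $v$ on $V_0^2\subset V'$. That component of $v$ is generic, so it detects every $W_i$. By Lemma~\ref{lem.detect}(ii), $T^{-1}w=v$. Now apply Lemma~\ref{lem.dense}.
\end{proof}

\section{Results for finite groups}\label{sec.finite}
Let $G$ be finite and let $\Lambda$ consist of all its irreducible representations. Then $P=M=|G|$ and $\kappa=1$. A tuple in $\tG_\C$ is the identity on the trivial representation and commutes with every intertwining operator $W_i\otimes W_j\to W_k$. Thus $\tG_\C=G$ by Tannaka duality \cite[\S30]{HR}, and Theorem~\ref{thm.main} applies. Part (iii) of Theorem~\ref{thm.jacobian} gives a sharper result.

\begin{theorem}\label{thm.finite}
Let $V_\R$ be an orthogonal representation of a finite group $G$. Suppose that every irreducible representation $W$ of $G$ occurs in $V$ at least
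\[ 4\Bigl\lceil C_0\,\frac{\dim W}{\sqrt{|G|}}\log^3(2|G|)\Bigr\rceil \]
times. Then the first three moments determine the $G$-orbit of a generic $v\in V_\R$.
\end{theorem}
\begin{proof}
Let $V_0$ be as in \eqref{eq.V0}. The first moment records the components of trivial type. These are generically nonzero in each of $a$, $b$ and $c$, so the differential of $m_1$ is injective on the kernel in Theorem~\ref{thm.jacobian}(iii). Hence $\mom$ is generically an immersion on $V_0^3$, and therefore also on $V_0^4$.

Suppose first that $V=V_0^4$. Let $v$ be generic and let $\mom(w)=\mom(v)$. The fiber is finite and avoids any given proper closed subset. So we may assume that any three blocks of $w$ form a point at which $\mom$ is an immersion, and that any two blocks form a point of $\Omega_0$. There is also a holomorphic map $\phi=(\phi_1,\dots,\phi_4)$, defined on a product neighborhood of $v$, with $\phi(v)=w$ and $\mom\circ\phi=\mom$. Write $(z_1,\dots,z_4)$ for a point of this neighborhood.

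Differentiate the identity $\mom(\phi_1,\phi_2,\phi_3)=\mom(z_1,z_2,z_3)$ with respect to $z_4$. It shows that $\phi_1$, $\phi_2$ and $\phi_3$ do not depend on $z_4$. By symmetry, each $\phi_p$ depends only on $z_p$.

Now fix $z_3$ and $z_4$. Lemma~\ref{lem.detect}(i) gives a tuple $T$ with $\phi_1(z_1)=Tz_1$ and $\phi_2(z_2)=Tz_2$. The same argument applies to any two blocks, so all four maps $\phi_p$ are given by one constant tuple $T$. The identity $\mom(Tz)=\mom(z)$ holds on an open set and hence everywhere. As $V_0$ contains every $W_i$ and there are at least three blocks, $T$ preserves every invariant form of order at most three. Thus $T\in G$ and $w\in Gv$.

In general $V\supset V_0^4$. After translating $w$ by an element of $G$ we may assume that it agrees with $v$ on $V_0^4$, and then $w=v$ by Lemma~\ref{lem.detect}(ii).
\end{proof}

Since $\dim W\le\sqrt{|G|}$, the multiplicity in Theorem~\ref{thm.finite} is always $O(\log^3(2|G|))$. It equals four unless $W$ has nearly the largest possible dimension.

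\begin{corollary}\label{cor.simple}
For all but finitely many symmetric groups and finite simple groups, the first three moments determine the generic orbit in every representation that contains four copies of each irreducible representation.
\end{corollary}
\begin{proof}
We must show that the largest degree $b(G)$ of an irreducible character is $o(\sqrt{|G|}/\log^3|G|)$. This is clear for cyclic groups. Vershik and Kerov \cite{VK} proved that $b(S_n)\le e^{-\eta\sqrt n}\sqrt{n!}$ for some $\eta>0$ and all large $n$. This settles $S_n$ and $A_n$.

Let $G$ be of Lie type, of rank $r$ with field parameter $q$ and characteristic $p$. Larsen, Malle and Tiep \cite{LMT} proved that $b(G)\le C\log^3(2r)\,|G|_p$, where $|G|_p$ is the order of a Sylow $p$-subgroup. The order formulas give $|G|\ge q^r|G|_p^2/(Cr)$ and $\log|G|\le Cr^2\log q$. The claim follows because $q^r\to\infty$. The classification of finite simple groups leaves only finitely many other cases.
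\end{proof}

If $G$ has $k$ conjugacy classes, the smallest representation in Corollary~\ref{cor.simple} has dimension $4\sum_W\dim W\le4\sqrt{k|G|}$. For $S_n$ this is $e^{O(\sqrt n)}\sqrt{n!}$, whereas the regular representation has dimension $n!$.

\section{Examples and Applications}\label{sec.examples}
\subsection{Counterexamples}
We give two examples. The first shows that $\tG$ cannot be replaced by $G$ in Theorem~\ref{thm.main}. The second shows that the term $\kappa$ is needed.

\begin{example}
Let $G=S^1$ and let $\Lambda$ consist of the characters of weights $\pm1$, $\pm2$, $\pm10$ and $\pm20$. Then $M>0$. In any relation with at most three terms, the weights all belong to $\{\pm1,\pm2\}$ or all belong to $\{\pm10,\pm20\}$. So $\tG$ is a torus of dimension two.
\end{example}

\begin{example}\label{ex.hyperplane}
Let $k\ge5$ and let $G=S_k\times\SO(3)$ act on
\[ W=\{(y_1,\dots,y_k)\in(\R^3)^k:\ y_1+\dots+y_k=0\}. \]
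This representation is absolutely irreducible of dimension $n=3(k-1)$. Up to scalars, its only invariant forms of order at most three are the inner product and
\[ \tau(y,y',y'')=\sum_p\det(y_p,y'_p,y''_p). \]
Thus $P=n^2$ and $M=\kappa=n$.

We claim that $\dim\tG=3$. Let $X$ lie in the Lie algebra of $\tG$, and take
\[ y=(e_1-e_2)\otimes\xi,\qquad y'=(e_3-e_4)\otimes\xi',\qquad y''=(e_3-e_5)\otimes\xi''. \]
The support of $y$ is disjoint from those of $y'$ and $y''$, so the invariance of $\tau$ gives $\det((Xy)_3,\xi',\xi'')=0$. By symmetry $Xy$ is supported on $\{1,2\}$. Hence $X((e_p-e_q)\otimes\xi)=(e_p-e_q)\otimes X_{pq}\xi$ for some matrices $X_{pq}$. Linearity forces them all to be equal, and they are skew-symmetric. This proves the claim.

A vector of $W^R$ is a collection of $k$ matrices of size $3\times R$ with sum zero. Its first three moments depend only on the $\SO(3)$-orbits of the individual matrices. For $R\ge2$ the generic fiber of $\mom$ therefore has dimension at least
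\[ 3(k-1)R-3k(R-1)=3(k-R). \]
So recovery fails whenever $2\le R<k-1=\kappa/3$.

In this example the second term in Theorem~\ref{thm.main} is $o(\kappa)$, so the theorem gives the correct order of magnitude. The cubic invariants outnumber the unknowns as soon as $R$ is a constant multiple of $\sqrt\kappa$. Hence counting parameters cannot decide, even approximately, when three moments suffice.
\end{example}

\subsection{Frequency regions for connected groups}
Let $G$ be a compact connected Lie group of positive dimension with Lie algebra $\mathfrak g$. Let $B\subset\mathfrak g^*$ be a nonempty compact $G$-invariant set with $B=-B$. Assume that every point of $B$ is a sum of two points of its interior $B^\circ$. Let $\Lambda_L$ be the set of irreducible representations $V_\lambda$ whose highest weight $\lambda$ lies in $LB$.

\begin{corollary}\label{cor.region}
There is a number $R$, depending only on $G$ and $B$, with the following property. For all large $L$, the first three moments determine the generic $\tG$-orbit in every representation with spectrum $\Lambda_L$ whose multiplicities are at least $R$.
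\end{corollary}
\begin{proof}
By Weyl's dimension formula, $P=O(L^{\dim G})$ and $n_i=O(L^{(\dim G-r)/2})$, where $r\ge1$ is the rank. By Theorem~\ref{thm.main} it suffices to show that $L^{-\dim G}M$ is bounded below. By compactness we need only bound $L^{-\dim G}M(V_\lambda)$ along sequences with $L\to\infty$ and $\lambda/L\to\xi\in B$.

We can write
\[ M(V_\lambda)=\sum_{\lambda'\in LB}(\dim V_{\lambda'})^2\,p(\lambda,\lambda'), \]
where $p(\lambda,\lambda')$ is the probability that a constituent $V_\nu$ of $V_\lambda\otimes V_{\lambda'}$, chosen in proportion to its dimension, has $\nu\in LB$. Kirillov's character formula \cite{Kir} gives
\[ \frac{\chi_\nu(\exp(X/L))}{\dim V_\nu}=\int_Ge^{i\langle g\nu/L,X\rangle}\,dg+o(1), \]
uniformly for bounded $\nu/L$. Normalized characters multiply under tensor products. So if $\lambda'/L\to\eta$, L\'evy's continuity theorem shows that a uniform point on the coadjoint orbit of $\nu/L$ converges in law to $g\xi+g'\eta$, with $g,g'$ independent and uniform (compare \cite{Heck}). Hence $\liminf p(\lambda,\lambda')$ is at least the probability that $\xi+g\eta\in B^\circ$.

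The measures with masses $L^{-\dim G}(\dim V_{\lambda'})^2$ at the points $\lambda'/L$ are Riemann sums for the image of a Lebesgue measure on $\mathfrak g^*$ in the dominant chamber. Fatou's lemma now gives
\[ \liminf L^{-\dim G}M(V_\lambda)\ge\vol\{\eta\in B^\circ:\ \xi+\eta\in B^\circ\}. \]
This volume is positive by the assumptions on $B$.
\end{proof}

If $\dim G\ge2$ we may take $B=\{1\le\|\xi\|\le1+\eta\}$ for any $\eta>0$. This gives band-pass signals with no low frequencies at all. The band-limited spectra of \cite{ES} also have the form $\Lambda_L$. For $\SU(n)$ and $\SO(2n+1)$ the main theorem of \cite{ES} shows that $\tG=G$ for these spectra, so its growing multiplicities can be replaced by a constant.

\subsection{Results for the group $\SO(3)$}
Let $V_\ell$ be the space of spherical harmonics of frequency $\ell$, which has dimension $2\ell+1$. Functions on $R$ spherical shells with frequencies in a set $\Lambda$ form the representation $(\bigoplus_{\ell\in\Lambda}V_\ell)^R$. The space $(V_j\otimes V_k\otimes V_\ell)^{\SO(3)}$ is one-dimensional if $|j-k|\le\ell\le j+k$, and is zero otherwise.

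For a sparse set of frequencies $\kappa$ is large. We can still do with few shells, by allowing the set $E$ of Proposition~\ref{prop.cut} to be nonempty.

\begin{theorem}\label{thm.so3}
There is an absolute constant $C$ with the following property. Let $L\ge16$ and $\Lambda\subset\{0,\dots,L\}$, and suppose that $F\ge1$ elements of $\Lambda$ lie in $[L/2,L]$. Let $V_\R=(\bigoplus_{\ell\in\Lambda}V_\ell)^R$.

(i) If
\[ R\ge5\Bigl\lceil\frac{C\sqrt L\log^3L}F\Bigr\rceil+3\Bigl\lceil\frac{CL}{F^2}\Bigr\rceil, \]
then the first three moments determine the generic $\SO(3)$-orbit. In particular, eight shells suffice if $F\ge C\sqrt L\log^3L$.

(ii) If $L\in\Lambda$ and $R|\Lambda|<\sqrt{L-1}$, then infinitely many orbits have the same first three moments as a generic vector.
\end{theorem}
\begin{proof}
(i) Let $\Lambda_0=\Lambda\cap[L/2,L]$ and put $M=F^2L/16\ge1$. We claim that for every $\Lambda'\subset\Lambda_0$ with $|\Lambda'|\ge F/2$ and every $\ell\le L$,
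\begin{equation}\label{eq.robust}
M(V_\ell)\ge M,\quad\text{where $M(V_\ell)$ is computed for the spectrum $\Lambda'$.}
\end{equation}
Cover $\Lambda'$ by at most $2(L+1)/(\ell+1)$ intervals of $\ell+1$ consecutive integers. By the Cauchy--Schwarz inequality, at least $F^2(\ell+1)/(8(L+1))$ pairs $(j,k)$ from $\Lambda'$ lie in a common interval. Each such pair satisfies $|j-k|\le\ell\le j+k$, and contributes at least $(L+1)^2/(2\ell+1)$ to $M(V_\ell)$. This proves \eqref{eq.robust}.

For the spectrum $\Lambda_0$ we have $P\le5FL^2$. Let $r$ and $s$ be the two ceilings in the statement. If $C$ is large, the multiplicities \eqref{eq.V0} are at most $r$, both for $\Lambda_0$ and for each of its subsets. Theorem~\ref{thm.jacobian} gives $\delta=96P/M\le7680L/F$, and for large $C$ we have $3\delta/s\le F/2$.

Apply Proposition~\ref{prop.cut} to the part of $V$ with spectrum $\Lambda_0$. As $R\ge5r+3s$, we may take $V'\supset U^{2r}$. Let $v$ be generic and let $w$ have the same moments and satisfy the open condition of that proposition. We obtain a tuple $T$ which preserves all invariant forms of order at most three on a set $\Lambda'=\Lambda_0\setminus E$ with $|\Lambda'|\ge F/2$.

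Fix $j\in\Lambda'$. The map $T_j$ lies in the group $H$ which preserves both the quadratic form and the nonzero invariant trilinear form on $V_j$. Since $j>3$, the image of $\SO(3,\C)$ is a maximal connected proper subgroup of $\SO(2j+1,\C)$ by a theorem of Dynkin \cite{Dyn}. The larger group preserves no nonzero trilinear form, so the identity component of $H$ is $\SO(3,\C)$. All automorphisms of this group are inner, so Schur's lemma gives $H\subset\pm\SO(3,\C)$. The trilinear form excludes $-1$. Thus $T_j$ is the action of some $g\in\SO(3,\C)$.

For any $\ell\in\Lambda'$, the invariant form on $V_j\times V_j\times V_\ell$ is nonzero, and hence nondegenerate in its last argument. It is preserved by both $(g,g,T_\ell)$ and $(g,g,g)$, so $T_\ell$ is also the action of $g$.

It follows that $g^{-1}w$ agrees with $v$ on $2r$ copies of each frequency in $\Lambda'$. There are finitely many possible sets $\Lambda'$. By \eqref{eq.robust} and Theorem~\ref{thm.jacobian}(i), for generic $v$ these components form a pair that detects every $V_\ell$ with $\ell\le L$. Lemma~\ref{lem.detect}(ii) gives $w=gv$, and Lemma~\ref{lem.dense} completes the proof.

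(ii) The representation has $N=R|\Lambda|$ irreducible summands. A given summand of frequency $L$ occurs in at most $N(N+1)/2+N\le2N^2$ of the basic invariant forms of order at most three. Vary the component in this summand and keep the others fixed. We see that the generic fiber of $\mom$ has dimension at least $2L+1-2N^2>3$.
\end{proof}

\subsubsection{Comparison with earlier work on $\SO(3)$}
When all frequencies up to $L$ are present, three shells suffice and there is a frequency marching algorithm \cite{BEKK}. In that case Theorem~\ref{thm.so3} gives nothing new. Likewise, the Jacobian computations of \cite{Fan} and the algorithm of \cite{LM} make use of an unbroken range of frequencies. The new point is that the frequencies may be chosen arbitrarily, that the low ones may be absent, and that their number may be about $\sqrt L$ instead of $L$.

\subsubsection{Further directions}
Our results fall short of a full classification in two ways. The condition in Theorem~\ref{thm.main} is sufficient but not necessary, as Theorem~\ref{thm.so3} shows, and Example~\ref{ex.hyperplane} rules out a classification by counting alone. Also, we do not know whether the logarithms can be removed. If they can, then an absolute number of copies of each irreducible representation suffices for every finite group.

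Finally, the proofs do not give an efficient algorithm. For a finite group, the third moment in Theorem~\ref{thm.finite} is a sum of $|G|$ cubes in a space whose dimension can be close to $\sqrt{|G|}$. It would be interesting to know for which multiplicities the group structure allows this sum to be decomposed in polynomial time.

\appendix
\section{Random matrices}
Let $B_\alpha$ be fixed matrices with at most $d$ rows and columns. Let $\gamma_\alpha$ be independent random signs, or independent standard real or complex Gaussians. The noncommutative Khintchine inequality states that
\begin{equation}\label{eq.nck}
\E\Bigl\|\sum_\alpha\gamma_\alpha B_\alpha\Bigr\|^2\le C\log(2d)\max\Bigl(\Bigl\|\sum_\alpha B_\alpha^*B_\alpha\Bigr\|,\ \Bigl\|\sum_\alpha B_\alpha B_\alpha^*\Bigr\|\Bigr).
\end{equation}
It follows by integrating the tail bound in \cite[Theorem 4.1.1]{Tro}. We use two standard consequences. The first is the iterated inequality of \cite{BLNH,HP}, and the second is the argument of \cite{Rud}.

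\begin{lemma}\label{lem.chaos}
Let $\mathcal B\colon Y\otimes\C^p\otimes\C^q\to Y'$ be a linear map, where all four spaces have dimension at most $d$. Let $\zeta\in\C^p$ and $\xi\in\C^q$ be independent standard complex Gaussian vectors. Form a tensor $y$ by putting neither, one or both of $\zeta$ and $\xi$ in their slots, and a fixed tensor $z$ in the remaining slots. Suppose that $\E\|\mathcal By\|^2\le\varepsilon\|z\|^2$ for all $z$ in each of these four cases. Then
\[ \E\|\mathcal B(\,\cdot\otimes\zeta\otimes\xi)\|^2\le C\varepsilon\log^2(2d). \]
\end{lemma}
\begin{proof}
The two terms in the maximum in \eqref{eq.nck} are the squared norms of the operators
\[ u\mapsto\sum_\alpha B_\alpha u\otimes e_\alpha\qquad\text{and}\qquad u\otimes e_\alpha\mapsto B_\alpha u. \]
The first operator computes the mean squared norm when the Gaussian vector is put in its slot. The second treats that slot as an input. Apply \eqref{eq.nck} to $\xi$ with $\zeta$ fixed. Both resulting operators are linear in $\zeta$, so we can apply \eqref{eq.nck} to each of them. This gives four operators, whose squared norms are at most $\varepsilon$ by hypothesis.
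\end{proof}

\begin{lemma}\label{lem.rudelson}
Let $Z_x$ be finitely many independent random positive semidefinite $d\times d$ matrices. Then
\[ \E\Bigl\|\sum_x(Z_x-\E Z_x)\Bigr\|\le C\Bigl(\log(2d)\cdot\E\max_x\|Z_x\|\cdot\E\Bigl\|\sum_xZ_x\Bigr\|\Bigr)^{1/2}. \]
\end{lemma}
\begin{proof}
By symmetrization the left side is at most $2\,\E\|\sum_x\gamma_xZ_x\|$, where the $\gamma_x$ are independent random signs. Apply \eqref{eq.nck} to the signs. Then use $\|\sum_xZ_x^2\|\le\max_x\|Z_x\|\cdot\|\sum_xZ_x\|$ and the Cauchy--Schwarz inequality.
\end{proof}

\end{document}
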